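\documentclass[a4paper]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\wt}{\widetilde}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\renewcommand{\mod}{\ \mathrm{mod}\ }

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Congruent Numbers and Patterns of Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
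\maketitle

\tableofcontents

\section{Introduction and Main Results}

A positive integer $n$ is \emph{congruent} when some right triangle with rational sides has area $n$. Equivalently, the elliptic curve
$$E^{(n)}:\quad ny^2=x^3-x$$
has a rational point with $y\neq0$. For square-free $n$, the root number of $E^{(n)}$ is $-1$ if $n\equiv5,6,7\mod 8$ and $+1$ if $n\equiv1,2,3\mod 8$. Tian \cite{Tian} used Heegner points to prove that each of the classes $5,6,7$ contains infinitely many square-free congruent numbers with any prescribed positive number of odd prime divisors. In the classes $1,2,3$ the congruent numbers have density zero \cite{Smith2}. We extend Tian's theorem to these three classes, from three prime divisors on.

\begin{thm}\label{T1}
Let $k\geq3$ and $a\in\{1,2,3\}$. There are infinitely many square-free congruent numbers $n\equiv a\mod 8$ with exactly $k$ odd prime divisors. For large $X$, the number of them up to $X$ is
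$$\gg_k X^{1/2}(\log\log X)^{k-3}.$$
\end{thm}

\begin{remark}
For the classes $5,6,7$, the cases of one and two primes go back to Heegner, Birch, Stephens and Monsky; see \cite{Monsky}. Tian's method was carried further in \cite{TYZ} and \cite{Smith1}. Recently OpenAI \cite{OpenAI} announced the $2$-converse theorem and the full Birch--Swinnerton-Dyer formula in Selmer corank at most one. These results produce no congruent number $n\equiv1,2,3\mod 8$. For such an $n$, the analytic rank is at least two by \cite{CW}, and the $2^\infty$-Selmer corank is at least two by Monsky's appendix to \cite{HB}.

Twists of positive rank and root number $+1$ have been obtained from square-free values of binary quartic forms \cite{GM,ST}. This gives, for example, $\gg X^{1/2}$ square-free congruent numbers up to $X$ in the class $1$ modulo $8$ \cite[\S3]{ETT}. Petit \cite{Petit} showed that the number of twists with a point of almost minimal height has order $X^{1/2}(\log X)^3$. These counts do not control the number of prime divisors.
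\end{remark}

In \cite{Tian}, all odd prime divisors but one are $1$ modulo $8$. Our second result allows each prime to lie in its own arithmetic progression, and it applies to both root numbers. Throughout, $M$ is a positive multiple of $8$ and $e\in\{0,1\}$.

\begin{thm}\label{T2}
Let $a_1,\dots,a_k$ be integers prime to $M$. Assume either that $k\geq4$, or that $k=3$ and the $a_j$ are all equal or all distinct modulo $8$. Then for large $X$ there are
$$\gg_{k,M}X^{1/2}(\log\log X)^{k-3}$$
congruent numbers $2^ep_1\cdots p_k\leq X$ with distinct primes $p_j\equiv a_j\mod M$.
\end{thm}

\begin{remark}
Theorem \ref{T2} fails for $k\leq2$. By a classical result of Genocchi, a product of one or two distinct primes $\equiv3\mod8$ is never congruent. In particular Theorem \ref{T1} fails for $(k,a)=(1,3)$.

We do not prove infinitude for the other five pairs $(k,a)$ with $1\le k\leq2$. It would follow from Schinzel's hypothesis. Indeed $2bc(b^2+c^2)$ is congruent for distinct positive integers $b,c$, so one can use $(t^4+1)/2$ (as in \cite{ETT}), $2(t^4+1)$, $t(4t^2+1)$ with $t\equiv5,7\mod8$, and $2t(16t^2+1)$ with $t\equiv1\mod4$.
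\end{remark}

Tian's criterion is a condition on the Legendre symbols between the prime divisors of $n$. So are many criteria for $n$ to be non-congruent, such as those of \cite{Feng}. Our main theorem prescribes these symbols as well. Let $n=2^eq_1\cdots q_k$, with an ordered list of distinct primes $q_j\nmid M$. The \emph{type} of $n$ modulo $M$ consists of $e$, the classes $q_j\mod M$, and the symbols $\leg{q_j}{q_i}$ for $i<j$. For given $e$ and $k$, all $\varphi(M)^k2^{k(k-1)/2}$ types occur, by Dirichlet's theorem.

Let $\Sel(n)$ be the $2$-Selmer group of $E^{(n)}$, and put $s(n)=\dim_{\BF_2}\Sel(n)-2$. We view $\Sel(n)$ as a group of triples $\xi=(\xi_1,\xi_2,\xi_3)$ in $\BQ^\times/\BQ^{\times2}$ with product $1$. A point $(x,y)$ with $y\ne0$ has class $(n(x-1),nx,n(x+1))$. For each prime $q$, the vector $\ord_q(\xi)\in\BF_2^3$ has four possible values. We call $n$ \emph{admissible} if, for some $\xi\in\Sel(n)$, the vectors
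$$\ord_{q_1}(\xi),\ \dots,\ \ord_{q_k}(\xi)$$
take at least three different values. Both $s(n)$ and admissibility depend only on the type of $n$ (Lemma \ref{descent}). Theorems \ref{T1} and \ref{T2} are consequences of the following result.

\begin{thm}\label{T3}
Let $n_0=2^eq_1\cdots q_k$ be admissible. For large $X$, the number of congruent numbers $n\leq X$ having the same type modulo $M$ as $n_0$ is
$$\gg_{n_0,M}X^{1/2}(\log\log X)^{k-3}.$$
\end{thm}

If $s(n)=0$, then no integer of the type of $n$ is congruent. For all but an exponentially small proportion of types, this is the only obstruction.

\begin{thm}\label{T4}
For given $M$, $e$ and $k$, all types outside a proportion $O((3/4)^k)$ have the following property: either $s(n)=0$ for the integers $n$ of that type, or the type is admissible and so contains infinitely many congruent numbers. The implied constant is absolute.
\end{thm}

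We describe the method for Theorem \ref{T1}. If $u>v>0$, then $v(u-v)u(u+v)$ is congruent. Thus $Dp_1p_2p_3$ is congruent whenever $p_1,p_2,p_3$ form an arithmetic progression with difference $Dy^2$. The numbers $37\cdot73\cdot109$, $2\cdot3\cdot5\cdot7$ and $7\cdot43\cdot79$ are examples in the classes $1$, $2$ and $3$. With the theorem of Tao and Ziegler \cite{TZ1}, this observation already gives the infinitude in Theorem \ref{T1}. For fixed $D$, however, one expects only about $X^{1/2}/(\log X)^3$ such numbers up to $X$. We therefore solve
$$p_2z_2^2-p_1z_1^2=Dy^2=p_3z_3^2-p_2z_2^2,\qquad D=2^ep_4\cdots p_k,$$
with all $k$ primes varying and with the $z_i$ as large as a small power of $X$. The sums over the $z_i$ recover the three logarithms, and each of $p_4,\dots,p_k$ contributes a factor $\log\log X$.

The coefficients of these equations are too large for us to treat one equation at a time. We show instead that the average number of solutions is controlled by a Gowers norm. This takes two concatenation steps, the second of which runs over the coefficients. Leng's uniformity estimate \cite{Leng} then lets us replace the primes by a sieved set.

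Several ideas here come from earlier work. Large square factors are the source of the logarithms in \cite{Petit}, which follows work of Hooley and Le Boudec. Koymans and Pagano \cite{KP} combined prime values of linear forms with $2$-descent. Concatenation is due to Tao and Ziegler (see \cite{TZ2}), and our proof of its quantitative form follows Kuca \cite{Kuca} and Kravitz, Kuca and Leng \cite{KKL}. The passage from such estimates to primes is as in \cite{GS} and \cite{MTW}.

\medskip\noindent{\bf Notations and Conventions}. We write $[N]=\{1,\dots,N\}$, and $\BE$ denotes an average. The letter $\ell$ denotes a prime, $\tau$ is the divisor function, and $\Lambda$ is the von Mangoldt function. Implied constants may depend on $n_0$ and $M$, and are not effective. The number $X$ is large and $\CL=\log X$.

We write $A\lesssim B$ for $A\leq\CL^{O(1)}B$. When a hypothesis uses this notation, the exponents in the conclusion may depend on those in the hypothesis. If real quantities of absolute value $\lesssim1$ have average $\gtrsim1$, then they are $\gtrsim1$ with probability $\gtrsim1$. The converse holds for non-negative quantities. We use these two facts without comment.

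For $f:\BZ\to\BR$, put $\Delta_hf(x)=f(x)f(x+h)$. For a vector $h=(h_1,\dots,h_r)$, put $\Delta_h=\Delta_{h_1}\cdots\Delta_{h_r}$. If $f$ is supported on $[N]$, its Gowers norm satisfies
$$\|f\|_{U^r[N]}^{2^r}\asymp_r N^{-r-1}\sum_{x\in\BZ}\sum_{h\in\BZ^r}\Delta_hf(x).$$

\section{Descent and Rational Points}

In this section we restate admissibility in terms of $2$-coverings. We then reduce Theorem \ref{T3} to finding simultaneous prime values of three polynomials.

\begin{defn}
A \emph{quadruple} for $n=2^eq_1\cdots q_k$ is a tuple $d=(d_0,d_1,d_2,d_3)$ of square-free divisors of $2n$ such that $d_0>0$, the number $d_0d_1d_2d_3/n$ is a square, and each $q_j$ divides exactly one $d_i$. It is \emph{soluble} if the curve
$$C_d:\quad d_2z_2^2-d_1z_1^2=d_0z_0^2=d_3z_3^2-d_2z_2^2$$
in $\BP^3$ has a point over every completion of $\BQ$.
\end{defn}

The next lemma is a form of the usual complete $2$-descent; compare \cite[Ch.~X]{Silverman} and \cite{HB}.

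\begin{lem}\label{descent}
\begin{enumerate}
\item A quadruple $d$ is soluble if and only if $C_d$ has points over $\BR$ and $\BQ_2$ and, for every odd prime $q\mid n$,
\begin{equation}\label{local}
\begin{cases}
\leg{d_1}{q}=\leg{d_2}{q}=\leg{d_3}{q},&\text{if $q\mid d_0$},\\[4pt]
\leg{(j-i)d_0d_j}{q}=1\ \text{ for } j\in\{1,2,3\}\setminus\{i\},&\text{if $q\mid d_i$, $i\geq1$}.
\end{cases}
\end{equation}
\item The group $\Sel(n)$ consists of the classes $\xi=(nd_0d_1,nd_0d_2,nd_0d_3)$ with $d$ soluble. The integer $n$ is admissible if and only if there is a soluble $d$ such that each of $d_1,d_2,d_3$ has an odd prime divisor.
\item Admissibility and $s(n)$ depend only on the type of $n$ modulo $8$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) At a prime not dividing $2n$, the genus one curve $C_d$ has good reduction, hence a local point. Let $q\mid d_i$ be odd, and take a primitive point of $C_d$ over $\BZ_q$. The numbers $d_jz_j^2$, $0\le j\le 3$, have the form $v,u-v,u,u+v$. Any two of them generate the ideal $(u,v)$ of $\BZ_q$. If $q$ divided two of them, it would divide $z_j$ for all $j\neq i$. Then $q^2$ would divide all four, and so $q\mid z_i$, contradicting primitivity. Hence $z_j$ is a unit for $j\neq i$, and reduction modulo $q$ gives \eqref{local}. Conversely, \eqref{local} gives a $\BQ_q$-point with $z_i=0$.

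(2) The $2$-covering attached to $\xi$ is given by $n(x+i-2)=\xi_iw_i^2$ for $i=1,2,3$. When $\xi_i=nd_0d_i$, the substitution $w_i=z_i/(d_0z_0)$ turns it into $C_d$.

Every $\xi\in\Sel(n)$ is unramified outside $2n$. Let $d_0$ be the product of the $q_j$ with $\ord_{q_j}(\xi)=0$, and let $d_i$ be the square-free representative of $nd_0\xi_i$. This is a quadruple with class $\xi$.

For any quadruple, $\ord_{q_j}(\xi)$ is $(0,0,0)$, $(0,1,1)$, $(1,0,1)$ or $(1,1,0)$ according as $q_j$ divides $d_0$, $d_1$, $d_2$ or $d_3$. The points of order two have classes
$$(2,n,2n),\qquad(-n,-1,n),\qquad(-2n,-n,2).$$
Multiplying by one of them translates all the vectors $\ord_{q_j}(\xi)$ by the same non-zero vector, which can be chosen freely. So if three values occur, we can arrange that the three non-zero values occur.

(3) Replace the $q_j$ by the primes of another integer of the same type. This preserves the signs of the $d_i$, their classes in $\BQ_2^\times/\BQ_2^{\times2}$, and the symbols in \eqref{local}.
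\end{proof}

For the rest of this section and in Section 4, we fix an admissible $n_0=2^eq_1\cdots q_k$. We assume $24\mid M$. This is no loss in Theorem \ref{T3}: replace $n_0$ by an integer of the same type that is prime to $3$, and then replace $M$ by $3M$. After renumbering the primes, there is a soluble quadruple $d$ with $q_i\mid d_i$ for $i=1,2,3$.

The curve $C_d$ is smooth, so over each completion it has a point with all coordinates non-zero. A real such point gives $x_0\in\BR$ with
\begin{equation}\label{real}
d_i(x_0+i-2)>0\qquad(i=1,2,3).
\end{equation}
Next we multiply each $d_i$ by a suitable square composed of primes dividing $M$. In this way we arrange that, for every $\ell\mid M$, the curve $C_d$ has a point with all coordinates in $\BZ_\ell^\times$. The $d_i$ need no longer be square-free, but \eqref{local} and \eqref{real} still hold. Write
$$d_i=\gamma_i\prod_{j\in I_i}q_j,\qquad W=M|\gamma_0\gamma_1\gamma_2\gamma_3|.$$
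Here $I_0,\dots,I_3$ partition $[k]$, every prime divisor of $\gamma_i$ divides $M$, and $\gamma_0\gamma_1\gamma_2\gamma_3$ is $2^e$ times a square. By the Chinese remainder theorem there are an integer $u^*$ and integers $\zeta_0,\dots,\zeta_3$ prime to $M$ with
\begin{equation}\label{modW}
u^*+(i-2)d_0\zeta_0^2\equiv d_i\zeta_i^2\mod W\qquad(i=1,2,3).
\end{equation}

\begin{defn}
A \emph{parameter} is a tuple $\theta=(z_1,z_2,z_3,p_4,\dots,p_k)$ with the following properties.
\begin{enumerate}
\item The $p_j$ are distinct primes, $p_j\equiv q_j\mod W$, and $\leg{p_{j'}}{p_j}=\leg{q_{j'}}{q_j}$ for $4\leq j<j'\leq k$.
\item The $z_i$ are pairwise coprime positive integers, prime to $p_4\cdots p_k$, and $z_i\equiv\zeta_i\mod W$.
\end{enumerate}
\end{defn}

To a parameter we attach the integers
$$c=p_4\cdots p_k,\qquad z=z_1z_2z_3,\qquad m=Wc^2z^2,\qquad D_i=\gamma_i\prod_{j\in I_i,\ j\geq4}p_j.$$
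For $i=1,2,3$ we also put
$$b_i=D_iz_i^2,\quad m_i=m/b_i,\quad F_i(u,y)=u+(i-2)D_0y^2,\quad P_i=F_i/b_i.$$
Note that $m_i$ is an integer divisible by $M$. Let $R_\theta$ be the set of pairs $(u,y)$ modulo $m$, with $y$ prime to $m$, such that
\begin{itemize}
\item[(R1)] $u\equiv u^*$ and $y\equiv\zeta_0\mod W$;
\item[(R2)] $z_i^2\mid F_i(u,y)$ for $i=1,2,3$;
\item[(R3)] for $i=1,2,3$ and $j\geq4$, the number $F_i(u,y)/D_i$ is a $p_j$-adic unit whose Legendre symbol modulo $p_j$ is $\leg{q_i}{q_j}$.
\end{itemize}

\begin{lem}\label{residues}
Let $\theta$ be a parameter and $i\in\{1,2,3\}$.
\begin{enumerate}
\item We have $\displaystyle|R_\theta|\gg\frac{\varphi(z)}{z}\cdot\frac{m^2}{|b_1b_2b_3|}$.
\item If $(u,y)$ reduces into $R_\theta$, then $P_i(u,y)$ is an integer prime to $m_i$, and $P_i(u,y)\equiv q_i\mod M$.
\item The proportion of $R_\theta$ on which $P_i$ takes any given value modulo $m_i$ is $\ll\tau(z)/\varphi(|m_i|)$.
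\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix $y$ prime to $m$. Condition (R2) determines $u$ modulo $z^2$. Now let $j\geq4$ and $p=p_j$. Since $p\equiv q_j\mod M$, each $\gamma_i$ has the same symbol modulo $p$ as modulo $q_j$. Hence
$$\leg{D_0}{p}=\leg{d_0}{q_j}\ \text{ if }j\notin I_0,\qquad
\leg{D_i}{p}\leg{q_i}{q_j}=\leg{d_i}{q_j}\ \text{ if }i\ge1,\ j\notin I_i.$$

Suppose $j\in I_0$. Then (R3) at $p$ says that $\leg{u}{p}=\leg{d_i}{q_j}$ for $i=1,2,3$. By \eqref{local} these three conditions coincide. They allow $p(p-1)/2$ classes of $u$ modulo $p^2$.

Suppose $j\in I_i$ with $i\geq1$. The condition on $F_i$ allows $(p-1)/2$ classes of $u$ modulo $p^2$. For these classes and $i'\neq i$ we have $F_{i'}\equiv(i'-i)D_0y^2\mod p$. So the condition on $F_{i'}$ follows from \eqref{local}. Multiplying the local counts gives (1).

(2) By (R1) and \eqref{modW}, $F_i\equiv d_i\zeta_i^2\mod W$. Together with (R2) and (R3), this shows that $b_i\mid F_i$ and $P_i\equiv q_i\mod M$. A prime $\ell\nmid M$ dividing $m_i$ is either one of the $p_j$, or a divisor of some $z_{i'}$ with $i'\neq i$. In the first case $\ell\nmid P_i$ by (R3). In the second, $F_i\equiv(i-i')D_0y^2\not\equiv0\mod\ell$.

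(3) Let $m'$ be the largest divisor of $m_i$ prime to $M$. For a unit $w$ modulo $m$ with $w\equiv1\mod W$, the map $(u,y)\mapsto(w^2u,wy)$ permutes $R_\theta$ and multiplies $P_i$ by $w^2$ modulo $m_i$. So the distribution of $P_i$ on $(\BZ/m'\BZ)^\times$ is constant on cosets of the squares. Each coset has at least $\varphi(m')/(2^{k}\tau(z))$ elements, and $|m_i|/m'\leq W$.
\end{proof}

\begin{prop}\label{points}
Let $\theta$ be a parameter, and let $(u,y)\in\BZ^2$ reduce into $R_\theta$, with $y>0$. Suppose that $p_i=P_i(u,y)$ is a prime greater than $\max(m,y)$ for $i=1,2,3$. Then $n=2^ep_1\cdots p_k$ is a square-free congruent number of the same type as $n_0$.
\end{prop}

\begin{proof}
For distinct $i,i'\in\{1,2,3\}$ we have
\begin{equation}\label{difference}
D_{i'}p_{i'}z_{i'}^2-D_ip_iz_i^2=(i'-i)D_0y^2.
\end{equation}
The right side is prime to $p_i$. Hence $p_1,p_2,p_3$ are distinct, and so are $p_1,\dots,p_k$. All the $p_j$ lie in the right classes modulo $M$. By the definition of a parameter, (R3) and quadratic reciprocity, every symbol involving an index $\geq4$ has the right value. Reducing \eqref{difference} modulo $p_i$ and using \eqref{local}, we then get
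$$\leg{p_{i'}}{p_i}=\leg{(i'-i)D_0D_{i'}}{p_i}=\leg{(i'-i)d_0d_{i'}/q_{i'}}{q_i}=\leg{q_{i'}}{q_i}.$$
Thus $n$ has the type of $n_0$. With $v=D_0y^2$, we have
$$v(u-v)u(u+v)=\gamma_0\gamma_1\gamma_2\gamma_3\,p_1\cdots p_k\,(yz)^2.$$
So for $x=u/v$, the number $x^3-x$ is $n$ times a non-zero rational square.
\end{proof}

\section{Comparison of Box Norms}

This section does not use the notation of Section 2. Let $N$ be a positive integer. A function is \emph{bounded} if it maps $\BZ$ to $[-1,1]$ and is supported on an interval of length $\lesssim N$. A \emph{measure} is a probability measure on $\BZ$ supported on integers of size $\lesssim N$. We write $a[H]$ for the law of $at$, where $t$ is uniform on $[H]$. We write $\wt\mu$ for the law of $h-h'$, where $h,h'$ are independent with law $\mu$.

For a bounded $f$ and measures $\mu_1,\dots,\mu_d$, define
\begin{equation}\label{box}
[f]_{\mu_1,\dots,\mu_d}=\frac1N\sum_{x\in\BZ}\ \BE_{h_l^0,h_l^1\sim\mu_l}\prod_{\omega\in\{0,1\}^d}f\big(x+h_1^{\omega_1}+\dots+h_d^{\omega_d}\big).
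\end{equation}
If $d\geq1$, the summand is an average of squares, and so is non-negative for every $x$. For a list $\nu$ of measures, possibly empty, we have
$$[f]_{\mu,\nu}=\BE_{h\sim\wt\mu}[\Delta_hf]_\nu.$$
The value of \eqref{box} does not change when the measures are permuted, translated or reflected. We write $\sigma^r$ for a list of $r$ copies of $\sigma$. Implied constants may depend on the lengths of the lists.

\begin{lem}\label{basic}
Let $f$ be bounded.
\begin{enumerate}
\item Suppose that $|b_l(x,h)|\leq1$ and that $b_l$ does not depend on $h_l$. Then
$$\Big|\frac1N\sum_x\BE_{h_l\sim\mu_l}f(x+h_1+\dots+h_d)\prod_{l=1}^db_l(x,h)\Big|^{2^d}\lesssim[f]_{\mu_1,\dots,\mu_d}.$$
\item We have $[f]_\nu^2\lesssim[f]_{\mu,\nu}$ and $[f]_{\wt\mu,\nu}\leq[f]_{\mu,\nu}$.
\item If $\mu\lesssim\sigma$ pointwise, then $[f]_{\mu,\nu}^2\lesssim[f]_{\sigma,\sigma,\nu}$.
\end{enumerate}
\end{lem}

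\begin{proof}
In (1), only $\lesssim N$ values of $x$ contribute. Apply the Cauchy--Schwarz inequality $d$ times; the $l$-th application doubles $h_l$ and removes $b_l$. For (2), write
$$[f]_{\mu,\nu}=\BE_{w\sim\wt\nu}\frac1N\sum_x\big(\BE_{h\sim\mu}\Delta_wf(x+h)\big)^2,$$
where $\wt\nu$ is the product of the $\wt{\nu_l}$. The first inequality is Cauchy--Schwarz. The second holds because convolution with a probability measure does not increase the $L^2$ norm. For (3), part (2) gives $[f]_{\mu,\nu}^2\lesssim\BE_{h\sim\wt\mu}[\Delta_hf]_{\sigma,\nu}$. The terms are non-negative, and $\wt\mu\lesssim\wt\sigma$.
\end{proof}

We first control quadratic progressions by an average of box norms, using van der Corput differencing.

\begin{lem}\label{PET}
Let $g_1,g_2,g_3$ be bounded, let $T\geq X^{1/7}$ be an integer, and let $G(t)=At^2+A't\in\BZ[t]$ with $|A|T^2\lesssim N$. Suppose that
$$\Big|\frac1N\sum_{s\in\BZ}\BE_{t\in[T]}\prod_{j=1}^3g_j\big(s+(j-2)G(t)\big)\Big|\gtrsim1.$$
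Let $i\in\{1,2,3\}$, and let $H=\lfloor T\CL^{-C}\rfloor$ for a sufficiently large constant $C$. Then
$$\BE_{h\in[-H,H]^3}\,[g_i]_{2A\psi_1(h)[H],\,\dots,\,2A\psi_7(h)[H]}\gtrsim1.$$
Here $\psi_1,\dots,\psi_7$ are non-zero linear forms on $\BZ^3$, with integer coefficients in $[-2,2]$, which depend only on $i$.
\end{lem}

\begin{proof}
Suppose that $b$ and all the functions $F(\cdot,t)$ are bounded. Shifting $t$ by elements of $[H]$ and applying Cauchy--Schwarz gives
\begin{equation}\label{vdC}
\begin{aligned}
&\Big|\frac1N\sum_sb(s)\BE_{t\in[T]}F(s,t)\Big|^2\\
&\qquad\lesssim\BE_{|h|\leq H}\Big|\frac1N\sum_s\BE_{t\in[T]}F(s,t)F(s,t+h)\Big|+\frac HT.
\end{aligned}
\end{equation}
Put $g=g_i$. As $s$ runs over all of $\BZ$, we may translate it by any integer-valued function of $t$. So the product in the hypothesis can be written as
$$b(s)\,b'(s+\alpha G(t))\,g(s+\beta G(t)),\qquad \alpha,\ \beta,\ \beta-\alpha\in\{\pm1,\pm2\}.$$

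Apply \eqref{vdC} with shift $h_1$ to remove $b$. Replace $s$ by $s-\alpha G(t)$, and apply \eqref{vdC} with shift $h_2$ to remove the factor $b'(s)$. The remaining copies of $b'$ depend on $(s,t)$ only through $s+2\alpha Ah_1t$. Replace $s$ by $s-2\alpha Ah_1t$, and remove them by \eqref{vdC} with shift $h_3$. If $C$ is large enough, we obtain
$$\BE_h\Big|\frac1N\sum_s\BE_{t\in[T]}\prod_{\omega\in\{0,1\}^3}g(s+\Gamma_\omega(t))\Big|\gtrsim1,$$
where
$$\Gamma_\omega(t)=\beta G(t+\omega\cdot h)-\alpha G(t+\omega_2h_2+\omega_3h_3)-2\alpha Ah_1(t+\omega_3h_3).$$
The polynomial $\Gamma_\omega-\Gamma_0$ has degree at most one in $t$, with slope
$$a_\omega=2A\big(\beta\omega_1h_1+(\beta-\alpha)(\omega_2h_2+\omega_3h_3)\big).$$
The forms in the brackets, for $\omega\neq0$, are $\psi_1,\dots,\psi_7$.

Replace $s$ by $s-\Gamma_0(t)$. Next replace $t$ by $t-\sum_{\omega\neq0}t_\omega$ and average over $t_\omega\in[H]$, at a cost $\lesssim H/T$. Finally replace $s$ by $s+\sum_{\omega\ne0}a_\omega t_\omega$. The factor indexed by $0$ becomes $g(s+\sum a_\omega t_\omega)$. The factor indexed by $\omega\neq0$ does not depend on $t_\omega$. Lemma \ref{basic}(1), applied for each $t$ and $h$, completes the proof.
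\end{proof}

Call a random integer $a$ \emph{$B$-spread} if $|a|\leq B$ and, for an independent copy $a'$,
$$\BP\big(|a|\leq B/K\ \text{ or }\ \gcd(a,a')\geq K\big)\ll K^{-1/50}\qquad\big(1\leq K\leq\exp(\CL^{1/3})\big).$$
The next result is a concatenation theorem of the kind proved in \cite{Kuca} and \cite{KKL}. We include a proof because we need it for two different distributions of directions.

\begin{prop}\label{concat}
Let $q,B,H$ be positive integers with $H\geq X^{1/10}$, $B\lesssim H$ and $qBH\lesssim N$. Let $a=(a_1,\dots,a_d)$ be a random vector whose coordinates are $B$-spread; they need not be independent. If $f$ is bounded and
$$\BE_a[f]_{qa_1[H],\dots,qa_d[H]}\gtrsim1,$$
then $[f]_{\sigma^{r(d)}}\gtrsim1$. Here $\sigma=q[5BH]$, $r(0)=1$ and $r(d)=2r(d-1)+2$.
\end{prop}

\begin{proof}
We use induction on $d$. The case $d=0$ follows from Lemma \ref{basic}(2). Let $d\geq1$, and put $\mu=qa_1[H]$ and $\nu=(qa_2[H],\dots,qa_d[H])$. For $w\in\BZ^{d-1}$, let $\Sigma w$ be the sum of its coordinates, and set
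$$F_w(x)=\prod_{0\ne\omega\in\{0,1\}^{d-1}}f(x+\omega\cdot w),\qquad g_{a,w}(x)=\BE_{h\sim\wt\mu}\Delta_wf(x+h).$$
The hypothesis says that $N^{-1}\sum_xf(x)\BE_a\BE_{w\sim\wt\nu}F_w(x)g_{a,w}(x)\gtrsim1$. Let $a'$ be an independent copy of $a$, with corresponding list $\nu'$. By Cauchy--Schwarz,
$$\BE_{a,a'}\frac1N\sum_x\BE_{w\sim\wt\nu,\,w'\sim\wt{\nu'}}F_w(x)F_{w'}(x)g_{a,w}(x)g_{a',w'}(x)\gtrsim1.$$

Replace $x$ by $x-\Sigma w-\Sigma w'$. Every factor of $F_wF_{w'}$ is now independent of some coordinate of $(w,w')$. We remove these factors by $2d-2$ further applications of Cauchy--Schwarz. They replace $w$ by two independent copies $w^0,w^1$, and $w'$ by $w'^0,w'^1$. Writing $w^\omega=(w_l^{\omega_l})_l$, we get
\begin{equation}\label{PhiPhi}
\BE_{a,a'}\BE_{w^0,w^1,w'^0,w'^1}\frac1N\sum_x\Phi(x)\Phi'(x)\gtrsim1,
\end{equation}
where
\begin{align*}
\Phi(x)&=\prod_{\omega,\omega'\in\{0,1\}^{d-1}}g_{a,w^\omega}\big(x-\Sigma w^\omega-\Sigma w'^{\omega'}\big),\\
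\Phi'(x)&=\prod_{\omega,\omega'\in\{0,1\}^{d-1}}g_{a',w'^{\omega'}}\big(x-\Sigma w^\omega-\Sigma w'^{\omega'}\big).
\end{align*}

Let $H'=\lfloor H\CL^{-C}\rfloor$ and $t,t'\in[H']$. Translation by $qa_1t$ changes $\wt\mu$ by $O(H'/H)$ in total variation, so it changes $\Phi$ by $O(H'/H)$ pointwise. The same holds for $\Phi'$ and translation by $-qa_1't'$. Let $\lambda$ be the law of $q(a_1t+a_1't')$, for given $a,a'$ and independent uniform $t,t'$. For $C$ large enough, \eqref{PhiPhi} therefore remains true with $\Phi(x)$ replaced by $\BE_{h\sim\lambda}\Phi(x+h)$.

Write each factor of $\Phi$ as an average of translates of $\Delta_{w^\omega}f$. Fix $a,a'$, these translations, and $w^1,w'^1$. The variables that remain are $x,h,w^0,w'^0$. One factor is a fixed translate of $f$ evaluated at $x+h-\Sigma w^0-\Sigma w'^0$. Every other factor of $\Phi$ is independent of some coordinate of $(w^0,w'^0)$, and $\Phi'$ is independent of $h$. Parts (1) and (2) of Lemma \ref{basic} now give
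$$\BE_{a,a'}[f]_{\lambda,\nu,\nu'}\gtrsim1.$$

Take $K$ to be a large power of $\CL$ in the definition of $B$-spread. This lets us restrict the last average to pairs with $|a_1|\gtrsim B$ and $\gcd(a_1,a_1')\lesssim1$. For such a pair, the value of $a_1t+a_1't'$ determines $t'$ modulo $a_1/\gcd(a_1,a_1')$. So each value is taken $\lesssim H/B$ times, and $\lambda\lesssim1/(BH)$ pointwise. As $\lambda$ is supported on the multiples of $q$ of size at most $2qBH$, a translate of $\lambda$ is $\lesssim\sigma$. By Lemma \ref{basic}(3),
$$\BE_{a,a'}[f]_{\sigma,\sigma,\nu,\nu'}=\BE_{a'}\,\BE_{h_1,h_2\sim\wt\sigma,\ w'\sim\wt{\nu'}}\ \BE_a[\Delta_{h_1}\Delta_{h_2}\Delta_{w'}f]_\nu\gtrsim1.$$
Apply the induction hypothesis to the innermost average. This gives
$$\BE_{a'}[f]_{\sigma^{r(d-1)+2},\nu'}\gtrsim1.$$
A second application, to the average over $a'$, gives $[f]_{\sigma^{r(d)}}\gtrsim1$.
\end{proof}

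\section{Counting Argument on Quadratic Twists}

We return to the notation of Section 2, and count solutions to which Proposition \ref{points} applies. Put $\eta=10^{-3}$ and $\alpha_j=\frac12+\frac{j}{3k}$. A \emph{scale} is a tuple $(Z_1,Z_2,Z_3,L_4,\dots,L_k)$ of powers of $2$ with
\begin{equation}\label{scale}
X^\eta\leq Z_i\leq X^{2\eta},\qquad\CL^{\alpha_j}\leq\log L_j\leq\CL^{\alpha_j+1/(4k)}.
\end{equation}
Thus $\exp(\CL^{1/2})\leq L_j=X^{o(1)}$, and $L_{j'}\geq L_j^3$ for $j'>j$. A parameter \emph{lies in} this scale if $Z_i<z_i\leq2Z_i$ and $L_j<p_j\leq2L_j$ for all $i$ and $j$. In this section the scale is fixed, and all estimates are uniform in it.

\begin{thm}\label{count}
There are
$$\gg X^{1/2}\CL^{-3}\prod_{j=4}^k(\log L_j)^{-1}$$
triples $(\theta,u,y)$, with $\theta$ in the given scale, which satisfy the hypotheses of Proposition \ref{points} and for which $p_1,p_2,p_3>X^{1/4}$ and $n\leq X$.
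\end{thm}

\subsection{The Average over Parameters}

Let $\Theta$ be the set of parameters in the scale with $\varphi(z)\geq\kappa z$ and $\tau(z)\leq\CL^4$, where $\kappa>0$ is a small constant.

\begin{lem}\label{Theta}
We have $|\Theta|\gg Z_1Z_2Z_3\prod_{j=4}^kL_j/\log L_j$.
\end{lem}

\begin{proof}
To count the tuples of primes, sum
$$\prod_{4\le j<j'\le k}\frac12\left(1+\leg{q_{j'}}{q_j}\leg{p_{j'}}{p_j}\right)$$
over the primes $p_j\equiv q_j\mod W$ in the given ranges. The constant term contributes $\gg\prod L_j/\log L_j$. Every other term contains some $\leg{p_{j'}}{p_j}$ with $j<j'$. Once the other primes are fixed, it is a bilinear sum of this symbol with coefficients bounded by $1$. By Cauchy--Schwarz and periodicity, the square of this sum is
$$\ll L_{j'}\sum_{L_j<p,p'\leq2L_j}\Big|\sum_{L_{j'}<x\leq2L_{j'}}\leg{x}{pp'}\Big|\ll L_{j'}(L_jL_{j'}+L_j^4)\ll L_jL_{j'}^2.$$
This saves a factor $L_j^{1/2}$, which exceeds every power of $\CL$.

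A positive proportion of the triples $(z_1,z_2,z_3)$ in the given ranges are pairwise coprime and lie in the prescribed classes modulo $W$. Only a proportion $o(1)$ have a factor in common with $c$. Over all triples, $z/\varphi(z)$ has mean $O(1)$ and $\tau(z)$ has mean $O(\CL^3)$. Markov's inequality completes the proof.
\end{proof}

On $\Theta$, each of $z$, $c$, $m$, $D_i$, $b_i$ varies by at most a bounded factor. A bar will denote the value at one fixed element of $\Theta$. For positive constants $\rho$, $C_0$, $\kappa_0$, to be chosen in this order, put
$$V=\kappa_0\Big(\frac{X\bar z^2}{\bar D_0}\Big)^{1/3},\quad
S=\Big\lfloor\frac{\rho V}{\bar m}\Big\rfloor,\quad
T=\Big\lfloor\frac{\rho}{\bar m}\Big(\frac{V}{\bar D_0}\Big)^{1/2}\Big\rfloor,\quad
N_i=\Big\lceil\frac{C_0V}{|\bar b_i|}\Big\rceil.$$
For large $X$ we have
\begin{equation}\label{sizes}
\begin{gathered}
m\leq X^{13\eta},\qquad X^{1/3}\leq V\leq X^{1/3+5\eta},\qquad T\geq X^{1/7},\\
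X^{0.32}\le N_i\le X,\qquad D_0mT^2\asymp S,\qquad S|m_i|\asymp N_i.
\end{gathered}
\end{equation}

Represent each class in $R_\theta$ by the pair $(u_0,y_0)$ with
$$0\leq u_0-x_0V<m,\qquad 0\leq y_0-(V/D_0)^{1/2}<m,$$
where $x_0$ is as in \eqref{real}. For $u=u_0+ms$ and $y=y_0+mt$, we have
\begin{equation}\label{Pi}
P_i(u,y)=r_i+m_i\big(s+(i-2)G(t)\big),
\end{equation}
where $r_i=P_i(u_0,y_0)$ and $G(t)=D_0(mt^2+2y_0t)$.

If $s\in[S]$ and $t\in[T]$, then $F_i(u,y)/V=x_0+i-2+O(\rho)$. By \eqref{real}, we can choose $\rho$ small and then $C_0$ large so that
\begin{equation}\label{range}
P_i(u,y)\in[N_i]\qquad(s\in[S],\ t\in[T]).
\end{equation}
Since $c\asymp|D_0D_1D_2D_3|$, we have $cN_1N_2N_3\ll\kappa_0^3X$. We choose $\kappa_0$ so small that $2cN_1N_2N_3\leq X$ on $\Theta$.

For real functions $f_i$ supported on $[N_i]$, define
$$\CA(f_1,f_2,f_3)=\BE_{\theta\in\Theta}\,\BE_{(u_0,y_0)\in R_\theta}\frac1S\sum_{s\in\BZ}\BE_{t\in[T]}\prod_{i=1}^3f_i\big(P_i(u_0+ms,y_0+mt)\big).$$

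\begin{prop}\label{control}
There is an absolute constant $r\ge2$ with the following property. If $|f_1|,|f_2|,|f_3|\lesssim1$ and $|\CA(f_1,f_2,f_3)|\gtrsim1$, then $\|f_i\|_{U^r[N_i]}\gtrsim1$ for each $i$.
\end{prop}

\begin{proof}
We may assume that the three functions take values in $[-1,1]$. Fix $i$ and put $f=f_i$. For a proportion $\gtrsim1$ of the choices of $(\theta,u_0,y_0)$, the inner expression in $\CA$ has absolute value $\gtrsim1$. By \eqref{sizes} and \eqref{Pi}, Lemma \ref{PET} applies to it with $N=S$, $A=D_0m$ and $g_j(s)=f_j(r_j+m_js)$. The same $H=\lfloor T\CL^{-C}\rfloor$ serves for all these choices.

From now on, box norms are taken with $N=N_i$. Put $q_\theta=2D_0m|m_i|$, so that $q_\theta T^2\asymp N_i$. Let $\Psi_{\theta,h}(x)\geq0$ be the summand in \eqref{box} for the function $f$ and the seven measures $q_\theta\psi_l(h)[H]$, with a common sign change if $m_i<0$. We have shown that
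$$\BE_\theta\BE_h\BE_{(u_0,y_0)\in R_\theta}\frac1S\sum_{x\equiv r_i\ (\mathrm{mod}\ m_i)}\Psi_{\theta,h}(x)\gtrsim1.$$
The function $\Psi_{\theta,h}$ does not depend on $(u_0,y_0)$. By Lemma \ref{residues}(3) and the bound $\tau(z)\le\CL^4$, the number $r_i$ lies in a given class modulo $m_i$ with probability $\lesssim1/|m_i|$. Hence
\begin{equation}\label{localnorm}
\BE_\theta\BE_h[f]_{q_\theta\psi_1(h)[H],\dots,q_\theta\psi_7(h)[H]}\gtrsim1.
\end{equation}

We first concatenate over $h$. For $1\le K\le H$, we have $|\psi_l(h)|\leq6H/K$ with probability $O(1/K)$. For $1\le w\leq6H$, we have $w\mid\psi_l(h)$ with probability $O(1/w)$. Summing $1/w^2$ over $w\geq K$ shows that $\psi_l(h)$ is $6H$-spread. Apply Proposition \ref{concat}, with $q=q_\theta$, to each $\theta$ for which the inner average in \eqref{localnorm} is $\gtrsim1$. With $H_1=30H^2$, this gives
\begin{equation}\label{stepone}
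\BE_\theta[f]_{(q_\theta[H_1])^{r(7)}}\gtrsim1.
\end{equation}

We next concatenate over $\theta$. Let $B=\max_{\Theta}q_\theta$. Then $q_\theta\asymp B\leq X^{27\eta}\le H_1$ and $N_i\lesssim BH_1\lesssim N_i$. We claim that $q_\theta$ is $B$-spread. The integer $q_\theta$ divides $2\gamma_0W^2(cz)^5$. So for an independent copy $\theta'$,
$$\gcd(q_\theta,q_{\theta'})\ll\gcd(cz,c'z')^5.$$
By Lemma \ref{Theta}, we lose only a constant factor in probability if we treat all the $z_j$ and all the primes $p_j$ as independent and uniform in their ranges. The probability that $\gcd(c,c'z')>1$ or $\gcd(c',cz)>1$ is therefore $\lesssim\exp(-\CL^{1/2})$. Outside this event, $\gcd(q_\theta,q_{\theta'})\geq K$ forces one of the nine numbers $\gcd(z_j,z'_{j'})$ to be $\gg K^{1/45}$. This has probability $O(K^{-1/45})$, which proves the claim.

Apply Proposition \ref{concat} to \eqref{stepone}, with $q=1$ and all $a_l$ equal to $q_\theta$. We obtain $[f]_{\sigma^r}\gtrsim1$, where $r=r(r(7))$ and $\sigma$ is uniform on $[5BH_1]$. Now
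$$[f]_{\sigma^r}=\frac1{N_i}\sum_{x\in\BZ}\sum_{h\in\BZ^r}\wt\sigma(h_1)\cdots\wt\sigma(h_r)\Delta_hf(x),$$
and $\wt\sigma\lesssim1/N_i$ pointwise. The sum of $\Delta_hf(x)$ over $x$ and any one $h_l$, with weight $\wt\sigma(h_l)$ or with weight $1$, is non-negative. As $r\geq2$, we may replace the weights by their upper bound one at a time. This gives $[f]_{\sigma^r}\lesssim\|f\|_{U^r[N_i]}^{2^r}$.
\end{proof}

\subsection{Passage to Primes}

For an integer $N\ge3$, put $Q_N=\exp((\log N)^{1/10})$. Let $\Lambda_N^\sharp(x)=\prod_{\ell\leq Q_N}(1-1/\ell)^{-1}$ if $x\in[N]$ has no prime divisor $\leq Q_N$, and let $\Lambda_N^\sharp(x)=0$ otherwise. The following theorem is due to Leng \cite[\S5]{Leng}. It rests on the inverse theorem of \cite{LSS}, and is used in this form in \cite{GS}.

\begin{thm}[Leng]\label{Leng}
For every integer $r\geq2$ and every $A>0$,
$$\|\Lambda1_{[N]}-\Lambda_N^\sharp\|_{U^r[N]}\ll_{r,A}(\log N)^{-A}.$$
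\end{thm}

\begin{proof}[Proof of Theorem \ref{count}]
We first show that
\begin{equation}\label{main}
\CA(\Lambda^\sharp_{N_1},\Lambda^\sharp_{N_2},\Lambda^\sharp_{N_3})\gg1.
\end{equation}
Fix $\theta,u_0,y_0,t$, and regard \eqref{Pi} as three linear polynomials in $s$. By Lemma \ref{residues}(2), $r_i$ is prime to $m_i$. So each polynomial has at most one root modulo any prime. It has none modulo $2$ or $3$, since $24\mid m_i$. Let $Q=\max_iQ_{N_i}$, so that $Q=S^{o(1)}$. By the fundamental lemma of the sieve \cite[Theorem 2.5]{HR}, the number of $s\in[S]$ for which none of the three values has a prime divisor $\leq Q$ is
$$\gg S\prod_{5\leq\ell\leq Q}\Big(1-\frac3\ell\Big)\gg\frac{S}{(\log Q)^3}.$$
By \eqref{range} and Mertens' theorem, each such $s$ has weight $\gg(\log Q)^3$. All terms are non-negative, so \eqref{main} follows.

Let $\Lambda_i(x)=\log x$ if $x$ is a prime with $X^{1/4}<x\leq N_i$, and $\Lambda_i(x)=0$ otherwise. This function differs from $\Lambda1_{[N_i]}$ at $O(N_i^{4/5})$ points, and by at most $\CL$ at each of them. Theorem \ref{Leng} therefore gives
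$$\|\Lambda_i-\Lambda^\sharp_{N_i}\|_{U^r[N_i]}\ll_A\CL^{-A}\qquad\text{for every }A>0.$$
Replace the three arguments in \eqref{main} by $\Lambda_1,\Lambda_2,\Lambda_3$, one at a time. By Proposition \ref{control}, each replacement changes $\CA$ by at most $1/\CL$ when $X$ is large. Hence $\CA(\Lambda_1,\Lambda_2,\Lambda_3)\gg1$.

Each non-zero term of this average gives a triple $(\theta,u,y)$ of the required kind. Indeed $m<X^{1/4}$ and $0<y<X^{1/4}$ by \eqref{sizes}, and $n\leq2cN_1N_2N_3\leq X$. Different terms give different triples, and each product of weights is at most $\CL^3$. So the number of triples is
$$\gg\CL^{-3}\,|\Theta|\,ST\min_{\theta\in\Theta}|R_\theta|.$$
By Lemma \ref{residues}(1),
$$ST|R_\theta|\gg\frac{V^{3/2}}{D_0^{1/2}|D_1D_2D_3|z^2}\asymp\frac{X^{1/2}}{cz}.$$
By Lemma \ref{Theta}, $|\Theta|\gg\bar c\bar z\prod_{j}(\log L_j)^{-1}$. The theorem follows.
\end{proof}

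\section{Proof of Main Results}

\begin{proof}[Proof of Theorem \ref{T3}]
Sum the bound of Theorem \ref{count} over all scales. By \eqref{scale}, each $Z_i$ takes $\gg\CL$ values, and $\sum_{L_j}1/\log L_j\gg\log\CL$ for each $j$. We obtain $\gg X^{1/2}(\log\log X)^{k-3}$ distinct triples $(\theta,u,y)$. By Proposition \ref{points}, each gives a congruent number $n\leq X$ of the type of $n_0$.

It remains to show that the ordered list $(p_1,\dots,p_k)$ determines the triple, for then each $n$ arises at most $k!$ times. The list determines the $D_i$, and \eqref{difference} gives
$$D_1p_1z_1^2-2D_2p_2z_2^2+D_3p_3z_3^2=0.$$
Let $(z_i^2)$ and $(z_i'^2)$ be two solutions, possibly from different scales. Their cross product is an integer vector with entries $O(X^{8\eta})$, and is a rational multiple of $(D_1p_1,-2D_2p_2,D_3p_3)$. As $p_1\nmid2D_2p_2$, its first entry is divisible by $p_1>X^{1/4}$. So the cross product is zero. Both solutions are primitive and positive, hence they are equal. Then $u=D_2p_2z_2^2$ is determined, and $y>0$ is determined by \eqref{difference}.
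\end{proof}

To deduce Theorem \ref{T2}, we need an admissible integer whose prime divisors lie in the given classes.

\begin{lem}\label{exist}
Under the hypotheses of Theorem \ref{T2}, there is an admissible integer $2^eq_1\cdots q_k$ with $q_j\equiv a_j\mod M$ for all $j$.
\end{lem}

\begin{proof}
We first partition $[k]$ into sets $I_0,\dots,I_3$, with $I_1,I_2,I_3$ non-empty, so that the three classes $c_i=\prod_{j\in I_i}a_j\mod8$, $i=1,2,3$, are all equal or all distinct. If three of the $a_j$ are all equal or all distinct modulo $8$, take singletons. Otherwise $k=4$, and the classes are $a,a,b,b$ with $a\neq b$ and, say, $b\neq1$. If $a=1$, group them as $(a),(a),(b,b)$. If $a\neq1$, group them as $(a),(b),(a,b)$.

For primes $q_j\equiv a_j\mod M$ still to be chosen, put $d_0=2^e\prod_{j\in I_0}q_j$ and $d_i=\pm\prod_{j\in I_i}q_j$ for $i\geq1$. We choose the signs, and the order of $I_1,I_2,I_3$, so that $C_d$ has a point over $\BQ_2$.
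\begin{itemize}
\item If the $c_i$ are equal, take all signs positive. There is a $2$-adic point with $z_0=0$.
\item If the $c_i$ are distinct and $e=1$, take all signs positive. As $d_0\equiv\pm2\mod8$, we can order the sets so that $c_1\equiv c_2-d_0$ and $c_3\equiv c_2+d_0\mod8$. There is a $2$-adic point with $z_0=z_2=1$.
\item If the $c_i$ are distinct and $e=0$, order the sets so that $c_1\equiv-c_3$ and $c_2\equiv4-c_3\mod8$, and take $d_1,d_2<0<d_3$. Then $d_1\equiv d_3\equiv d_2+4\mod8$. There is a $2$-adic point with $z_0=2$ and $z_2=1$.
\end{itemize}
In each case $d$ is a quadruple and $C_d$ has a real point.

Renumber so that $i\in I_i$ for $i=1,2,3$. Choose any distinct primes $q_4,\dots,q_k$ in their classes. Then choose $q_j$ for $j=1,2,3$ in turn, by Dirichlet's theorem, so that for every prime $q$ already chosen,
$$\leg{d_j}{q}=1\ \text{ if }q\mid d_0,\qquad\leg{(j-i)d_0d_j}{q}=1\ \text{ if }q\mid d_i,\ i\notin\{0,j\}.$$
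Now \eqref{local} holds at $q_4,\dots,q_k$. The only conditions left to check are
\begin{equation}\label{left}
\leg{(i-j)d_0d_i}{q_j}=1\qquad(1\leq i<j\leq3).
\end{equation}

Consider the conic $d_jz_j^2-d_iz_i^2=(j-i)d_0z_0^2$. It has points at $\infty$, $2$ and $q_4,\dots,q_k$, because $C_d$ does. It has a point at $q_i$ by the choice of $q_j$. At all the remaining primes other than $q_j$ it has good reduction. By Hilbert reciprocity it also has a point at $q_j$, and this is \eqref{left}. So $d$ is soluble, and Lemma \ref{descent}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T2} and \ref{T1}]
Theorem \ref{T2} follows from Lemma \ref{exist} and Theorem \ref{T3}. For Theorem \ref{T1}, take $M=8$ and $a_j=1$ for $j\geq4$. If $a=1$ or $3$, take $e=0$ and $a_1=a_2=a_3=a$. If $a=2$, take $e=1$ and $a_1=a_2=a_3=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Choose a type uniformly at random. The classes $q_j\mod8$ and the symbols $\leg{q_j}{q_i}$, $i<j$, are then independent and uniform. Suppose that $s(n)>0$ and that $n$ is not admissible. Then some $\xi\in\Sel(n)$, not the class of a $2$-torsion point, has at most two values $\ord_{q_j}(\xi)$. After multiplying $\xi$ by a torsion class, we may assume that one of the values is $0$. Let $d$ be a soluble quadruple with class $\xi$.

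Suppose first that $0$ is the only value. Then every $\xi_i$ lies in $\{\pm1,\pm2\}$, and some $\xi_i\neq1$. Every $q_j$ divides $d_0$, so \eqref{local} gives $\leg{\xi_i}{q_j}=1$ for all $j$. The probability that this happens for some $\xi_i\in\{-1,\pm2\}$ is at most $3\cdot2^{-k}$.

Suppose next that there are two values. Then the $q_j$ fall into two non-empty sets $J$ and $J'$, consisting of the divisors of $d_0$ and of $d_i$ respectively, for some $i\geq1$. Let $\{j,j'\}=\{1,2,3\}\setminus\{i\}$, so that $d_j,d_{j'}\in\{\pm1,\pm2\}$. For a given partition there are $O(1)$ choices of $d$; fix one. By \eqref{local},
$$\leg{d_jd_{j'}}{q}=1\quad(q\in J),\qquad\leg{(j-i)(j'-i)d_jd_{j'}}{q}=1\quad(q\in J').$$
The number $(j-i)(j'-i)$ is $-1$ or $2$. So at least one of these two conditions on $q\mod8$ is non-trivial, and together they have probability at most $2^{-|J|}+2^{-|J'|}$.

Given the classes modulo $8$, condition \eqref{local} also prescribes $\leg{d_i}{q}$ for $q\in J$ and $\leg{d_0}{q}$ for $q\in J'$. This fixes all row and column products of the $|J|\times|J'|$ array of independent Legendre symbols between $J$ and $J'$. The probability of that is at most $2^{1-k}$. Summing over partitions, the total probability is
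$$\ll2^{-k}\sum_{t=0}^k\binom kt2^{-t}=(3/4)^k.$$
Every other type has $s(n)=0$ or is admissible, and in the second case Theorem \ref{T3} applies.
\end{proof}

\end{document}
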